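\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\Xh}{\hat X}
\newcommand{\one}{\mathbf 1}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ds}{\partial_{\mathrm s}}
\newcommand{\dbc}{\partial_{\mathrm{BC}}}
\newcommand{\Cs}{\dot C^\infty_{\mathrm s}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Id}{Id}

\title[A Short Construction of the Calder\'on Projector]
{A Short Construction of the Calder\'on Projector for Fibred Cusp Operators}
\author{Claude}
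\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The boundary data of the solutions of an elliptic equation form the range of a
pseudodifferential projection, the Calder\'on projector. Fritzsch, Grieser and
Schrohe carried this theorem of Calder\'on and Seeley over to fibred cusp
operators. We give a short proof of their result. One absorbing term replaces
their stepwise construction of an invertible extension, and a formula containing
only ordinary traces makes the transmission condition unnecessary.

The proof covers every function space they name. We also show that their axioms
for a general function space must be supplemented, for instance by a completeness
condition, since with the axioms alone the statement is false.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $P$ be an elliptic differential operator of order $m$ on a manifold with
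boundary. The first $m$ normal derivatives of a solution of $Pu=0$ cannot be
prescribed freely at the boundary, and a projection onto the data that do occur is
called a Calder\'on projector. On a compact manifold it can be chosen to be
pseudodifferential, by work of Calder\'on \cite{Cal} and Seeley \cite{See66,See69};
see also \cite[\S20.1]{Hor}, \cite[\S11.1]{Gru} and \cite{BLZ}.

Fritzsch, Grieser and Schrohe \cite{FGS} obtained the corresponding result for
boundaries that run into a fibred cusp singularity. Examples are the slab
$\R^n\times[0,1]$ near infinity and the region between two touching balls. Their
projector belongs to the $\phi$-calculus of Mazzeo and Melrose \cite{MM}. The result
is surveyed in \cite[\S7]{GSV}, and we know of no proof other than the original one.
Here we give a shorter proof, which uses only the basic properties of the
$\phi$-calculus.

\subsection{Main theorem}
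Let $X$ be a $\phi$-manifold with \textsc{bc}-boundary, as in
Section~\ref{sec:setting}. Its boundary consists of a fibred part $\ds X=\{x=0\}$,
which represents the singularity, and a part $Y=\dbc X$, where boundary data are
taken. Fix a $\phi$-vector field $\nu$ that is transversal to $Y$ and points inward,
and put
\[
 \gamma u=(u|_Y,\,D_\nu u|_Y,\dots,D_\nu^{m-1}u|_Y),\qquad D_\nu=\tfrac1i\nabla_\nu ,
\]
for sections of a bundle $E$ with connection $\nabla$. Growth at $\ds X$ is
prescribed by an admissible function space $\cF$, the largest one being the space
$\cA$ of conormal functions. An \textbf{$\cF$-Calder\'on projector} for $P$ is a
projection in $\cF(Y;E)^m$ with range
\[
 \cB_{P,\cF}=\{\gamma u:\ u\in\cF(X;E),\ Pu=0\}.
\]
We write $\sigma$ for the $\phi$-principal symbol and $N$ for the normal family.

\begin{theorem}\label{thm:main}
Let $Y\neq\emptyset$, $c\in\mathbb Z$ and $P=x^{-cm}\tilde P$, where
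$\tilde P\in\Diff^m_\phi(X;E,E')$ is $\phi$-elliptic and satisfies the unique
continuation Assumption~\ref{ass}. There is a matrix $C=(C_{kl})_{0\le k,l<m}$ of
classical operators $C_{kl}\in\Psi^{k-l}_\phi(Y;E)$ with the following properties.
\begin{enumerate}
\item[(i)] For every admissible $\cF$, the operator $C$ is a projection in
$\cF(Y;E)^m$ with range $\cB_{P,\cA}\cap\cF(Y;E)^m$. If $\cF$ is complete, this range
is $\cB_{P,\cF}$, so $C$ is an $\cF$-Calder\'on projector for $P$.
\item[(ii)] For $(p,\xi')\in{}^\phi T^*Y\setminus0$ let $\cB^\pm\subset E_p^m$ consist
of the data at $t=0$ of the solutions of $\sigma(\tilde P)(p;D_t,\xi')v=0$ that decay
rapidly as $t\to\pm\infty$. Then $\sigma(C)(p,\xi')$ is the projection onto $\cB^+$
along $\cB^-$.
\item[(iii)] For every $\mu=(\tau;y,\eta)\in\R\times T^*B$, the operator $N(C)(\mu)$
is a Calder\'on projector for $N(\tilde P)(\mu)$ on $C^\infty(F_y;E)$.
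\end{enumerate}
\end{theorem}

\subsubsection*{Function spaces}
This is the main theorem of \cite[\S1.1]{FGS}, with one correction. There $C$ is said
to be an $\cF$-Calder\'on projector for all admissible $\cF$, and completeness
(Definition~\ref{def:F}) is not mentioned. In that form the statement is false, as we
show in Appendix~\ref{app:example}. The reason is that the axioms of admissibility do
not force a solution with boundary data in $\cF$ to lie in $\cF$, which is used
tacitly in \cite[\S6.2]{FGS}.

Nothing is lost by the correction. All spaces named in \cite{FGS} are complete: $\Cs$,
$x^\alpha C^\infty$, the conormal and polyhomogeneous spaces, and $\cA$. Moreover, our
$C$ works for \emph{every} admissible $\cF$, complete or not, for which the assertion
of \cite{FGS} can hold. Indeed, if some operator $C'$ is a Calder\'on projector for
both $\cA$ and $\cF$, then each $U\in\cB_{P,\cA}\cap\cF(Y;E)^m$ satisfies
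$U=C'U\in\cB_{P,\cF}$, so the range in (i) is $\cB_{P,\cF}$.

\subsection{Outline of the paper}
Since $P$ and $\tilde P$ have the same solutions, we take $c=0$ from now on.
Section~\ref{sec:setting} fixes the setting, and Appendix~\ref{app:phi} lists the
facts that we quote from \cite{MM}. The proof rests on two formulas.

In Section~\ref{sec:Q} we extend $P$ in any way to the double $\Xh$ of $X$ and put
\begin{equation}\label{eq:A}
 A=\begin{pmatrix}0&P^*\\P&0\end{pmatrix}+i\chi(1+\Lambda^*\Lambda)\chi ,
\end{equation}
where the function $\chi$ vanishes exactly on $X$ and $\Lambda$ is elliptic of order
$m/2$. Taking an imaginary part shows that $A$ is elliptic, shows that its normal
family is invertible, and identifies its kernel. One entry $Q$ of its generalized
inverse is then a fundamental solution for $P$ on $X$. This replaces
\cite[\S\S4--5]{FGS}, where one needs three augmentations, a homotopy of symbols, a
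finite rank bundle over $\R\times T^*B$ and complements supported outside $X$.

In Section~\ref{sec:C} we let $LU$ be the cut-off Taylor polynomial with boundary data
$U$, write $\one_X$ for the characteristic function of $X$, and prove
Theorem~\ref{thm:main} for
\begin{equation}\label{eq:C}
 C=\Id-\gamma\,Q\,\one_X\,P\,L .
\end{equation}
Here $Q$ acts on a locally square integrable section, so $\gamma$ is an ordinary
Sobolev trace. The delta layers, one-sided limits and transmission condition of
\cite[\S6]{FGS} do not occur. One scaling estimate gives the orders, the symbol and
the normal family of $C$. Appendix~\ref{app:example} is not part of the proof.

\subsubsection*{Sources of the ideas}
The matrix in \eqref{eq:A}, and the device of adding the projection onto the solutions
with zero boundary data, are due to Seeley \cite{See69}. Potentials are used to gain
invertibility in \cite[\S3]{FS}, in \cite{MN,KNW} on manifolds with cylindrical ends,
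and in \cite[\S5.2]{FGS} for the Laplacian of a $\phi$-metric. A factor $i$ is applied
to finite rank projections in \cite[\S\S5.4, 5.6]{FGS}. Absorbing terms of the same
order as the operator are familiar from scattering theory, see \cite{Vas}. The
expression $u-Q\one_XPu$ behind \eqref{eq:C} is the volume side of Green's classical
representation formula, cf.\ \cite[\S11.1]{Gru}. Lemma~\ref{lem:borel} is the standard
combination of a formal solution with Borel's lemma.

\section{Setting}\label{sec:setting}

Apart from completeness, the definitions in this section are those of \cite[\S2]{FGS}.

\subsection{Geometry and operators}
A \textbf{$\phi$-manifold with \textsc{bc}-boundary} is a compact manifold with corners
$X$ whose boundary hypersurfaces are divided into two families, each pairwise disjoint,
with unions $Y=\dbc X$ and $\ds X$. It comes with a defining function $x$ for $\ds X$
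and a fibration $\phi:\ds X\to B$ over a closed manifold. The fibres $F_y$ are compact,
with boundary $F_y\cap Y$, which may be empty. Different hypersurfaces of $\ds X$ may
have different bases and fibres. If $Y=\emptyset$ we speak of a
\textbf{$\phi$-manifold}; $Y$ itself is one.

Let $y$ and $z$ be base and fibre coordinates. The \textbf{$\phi$-vector fields} are
spanned near $\ds X$ by $x^2\partial_x$, $x\partial_y$, $\partial_z$, and they generate
$\Diff^*_\phi(X)$. Thus an element of $\Diff^m_\phi$ and its \textbf{normal family} are
locally
\[
 P=\sum a_{k\alpha\beta}(x,y,z)(x^2D_x)^k(xD_y)^\alpha D_z^\beta,\qquad
 N(P)(\tau;y,\eta)=\sum a_{k\alpha\beta}(0,y,z)\tau^k\eta^\alpha D_z^\beta ,
\]
with sums over $k+|\alpha|+|\beta|\le m$. The symbol $\sigma(P)$ is the part of degree
$m$ of $\sum a_{k\alpha\beta}\tau^k\eta^\alpha\zeta^\beta$, and $P$ is
\textbf{$\phi$-elliptic} if $\sigma(P)$ is invertible off the zero section. Adjoints and
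the Sobolev spaces $H^s_\phi$, with $H^0_\phi=L^2_\phi$, refer to fixed hermitian metrics
and the volume of a fixed $\phi$-metric.

\begin{assumption}\label{ass}
For each $\mu=(\tau;y,\eta)$, neither $N(P)(\mu)$ nor $N(P^*)(\mu)$ annihilates a
non-zero smooth section on $F_y$ that vanishes to infinite order at $\partial F_y$.
\end{assumption}

Let $\Xh$ be the double of $X$ across $Y$, formed with the collar given by the flow of
$\nu$. As $\nu$ is tangent to the fibres, $\Xh$ is a $\phi$-manifold whose fibres
$\hat F_y$ are the doubles of the $F_y$. It contains a collar $I_\rho\times Y$, where $I$
is an open interval around $0$ and $\nu=\partial_\rho$. Since $\nu x=O(x^2)$ and
$\nu y=O(x)$, we may take $x$ and $y$ independent of $\rho$ there, as is done in
\cite{FGS}. We trivialize the bundles along $I$, using parallel transport for $E$, and
double them. Then $D_\nu=D_\rho$. We extend $\rho$ smoothly to $\Xh$ so that
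$X=\{\rho\ge0\}$ and the collar is $\{\rho\in I\}$, and we fix $\theta\in C_c^\infty(I)$
equal to $1$ near $0$.

Finally we extend the metrics, and the coefficients of $P$, smoothly to $\Xh$. The
resulting $P\in\Diff^m_\phi(\Xh;E,E')$ need not be elliptic outside $X$.

\subsection{Function spaces}
Let $\Cs(M)$ be the space of smooth functions vanishing to infinite order at $\ds M$.
Let $\cA^a(M)$ consist of the functions that remain $O(x^a)$ under repeated application
of vector fields tangent to $\ds M$, and let $\cA=\bigcup_a\cA^a$.

\begin{definition}\label{def:F}
An assignment $M\mapsto\cF(M)$ of function spaces is \textbf{admissible} if:
\begin{enumerate}
\item[(F1)] $\Cs(M)\subset\cF(M)\subset\cA(M)$.
\item[(F2)] If $\hat M$ is a $\phi$-manifold extending $M$ across $\dbc M\ne\emptyset$,
then restriction maps $\cF(\hat M)$ onto $\cF(M)$ and $\cF(M)$ onto $\cF(\dbc M)$.
\item[(F3)] $\cF(M)$ is a local $C^\infty(M)$-module.
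\item[(F4)] $\Psi^*_\phi(M)$ preserves $\cF(M)$ if $M$ is a $\phi$-manifold.
\end{enumerate}
We call $\cF$ \textbf{complete} if every finite subset of $\cF(\Xh)$ lies in a Fr\'echet
space $V\subset\cF(\Xh)$ that is preserved by $\Diff^*_\phi(\Xh)$ and embeds continuously
in $C^\infty(\Xh\setminus\partial\Xh)$.
\end{definition}

The spaces $\Cs$, $x^\alpha C^\infty$, $\cA^a$, its $L^2$-based variant, and the
polyhomogeneous spaces with a given index set are themselves such Fr\'echet spaces. Hence
they are complete, and so is the increasing union $\cA$. We often omit bundles from the
notation.

\section{Constructing a Fundamental Solution}\label{sec:Q}

Let $Z\subset\Cs(\Xh;E)$ and $Z'\subset\Cs(\Xh;E')$ consist of the sections that are
supported in $X$ and annihilated by $P$ and $P^*$, respectively. We shall see that these
spaces are finite dimensional. Let $\Pi$, $\Pi'$ be the orthogonal projections onto them.

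\begin{proposition}\label{prop:Q}
There is $Q\in\Psi^{-m}_\phi(\Xh;E',E)$ such that, for all $a\in\R$,
\begin{align}
 QPu&=u-\Pi u &&\text{if $u\in x^aH^m_\phi(\Xh;E)$ is supported in $X$,}\label{eq:left}\\
 PQf&=f-\Pi'f\quad\text{on $X$} &&\text{if $f\in x^aL^2_\phi(\Xh;E')$.}\label{eq:right}
\end{align}
Over $X$ we have $\sigma(Q)=\sigma(P)^{-1}$. For each $\mu$, the operators $N(P)(\mu)$ and
$N(Q)(\mu)$ satisfy the same two identities for $F_y\subset\hat F_y$, with $\Pi=\Pi'=0$.
\end{proposition}

\begin{proof}
Choose a real $\chi\in C^\infty(\Xh)$ with zero set $X$, and
$\Lambda\in\Psi^{m/2}_\phi(\Xh;E\oplus E')$ with $\sigma(\Lambda)=|\xi|^{m/2}\Id$. Define
$A$ by \eqref{eq:A} and call its first summand $D$. Since $D$ is formally self-adjoint,
\begin{equation}\label{eq:im}
 \operatorname{Im}\langle Av,v\rangle=-\operatorname{Im}\langle A^*v,v\rangle
 =\|\chi v\|^2+\|\Lambda\chi v\|^2 .
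\end{equation}

\emph{The symbol} is $\sigma(A)=\sigma(D)+i\chi^2|\xi|^m$ with $\sigma(D)$ hermitian. For
$\xi\ne0$ it is therefore invertible where $\chi\ne0$. Where $\chi=0$ it is invertible
because $P$ is $\phi$-elliptic on $X$.

\emph{The normal family} $N(A)(\mu)$ thus consists of elliptic operators on the closed
manifolds $\hat F_y$. They satisfy the analogue of \eqref{eq:im}, since $N$ respects
products and adjoints. If $N(A)(\mu)$ or its adjoint annihilates $v$, then $v$ is smooth
and $\chi v=0$. So $v$ is supported in $F_y$, hence vanishes to infinite order at
$\partial F_y$, and $N(D)(\mu)v=0$. Assumption~\ref{ass} gives $v=0$. Therefore
$N(A)(\mu)$ is invertible and $A$ is fully elliptic.

\emph{The kernels} of $A$ and $A^*$ are now finite dimensional subspaces of $\Cs$, by
($\Phi$3) in Appendix~\ref{app:phi}. By \eqref{eq:im} both equal
$\{v\in\Cs:\chi v=0,\ Dv=0\}=Z\oplus Z'$. The projection $\hat\Pi=\Pi\oplus\Pi'$ onto this
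space lies in $x^\infty\Psi_\phi^{-\infty}$. Hence $A+\hat\Pi$ is fully elliptic and
invertible. Its inverse $G$ lies in $\Psi^{-m}_\phi$ by ($\Phi$3), and
\[
 GA=AG=\Id-\hat\Pi .
\]

Let $Qf$ be the first component of $G(0,f)$. If $u$ is supported in $X$, then
$A(u,0)=(0,Pu)$, and applying $G$ gives \eqref{eq:left}. On $X$ the second component of
$AG(0,f)$ is $PQf$, which gives \eqref{eq:right}. The remaining claims follow in the same
way from $\sigma(G)=\sigma(A)^{-1}$ and $N(G)(\mu)=N(A)(\mu)^{-1}$.
\end{proof}

\section{The Calder\'on Projector}\label{sec:C}

For $U=(U_0,\dots,U_{m-1})\in\cA(Y;E)^m$ and $u\in\cA(\Xh;E)$ put
\[
 LU=\theta(\rho)\sum_{l<m}\frac{(i\rho)^l}{l!}\,U_l,\qquad Ku=u-Q\one_XPu .
\]
Then $Ku\in x^aH^m_\phi$ for some $a$, so $\gamma Ku$ is defined. As $\gamma L=\Id$, the
operator \eqref{eq:C} is $C=\gamma KL$.

\subsection{The projection property}\label{ssec:proj}

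\begin{lemma}\label{lem:K}
Let $u\in\cA(\Xh;E)$. Then $PKu=0$ on $X$, and $\gamma Ku=C\gamma u$.
\end{lemma}

\begin{proof}
For $v\in Z'$ we have $\langle\one_XPu,v\rangle=\langle Pu,v\rangle=\langle u,P^*v\rangle=0$.
So $\Pi'\one_XPu=0$, and \eqref{eq:right} gives the first claim.

The section $w=u-L\gamma u$ vanishes to order $m$ at $Y$. Hence $\one_Xw\in x^aH^m_\phi$ for
some $a$, and $\one_XPw=P\one_Xw$. By \eqref{eq:left}, $Kw=(1-\one_X)w+\Pi\one_Xw$. Both terms
have zero boundary data, so $\gamma Ku=\gamma KL\gamma u$.
\end{proof}

Thus $CU$ can be computed from any section with boundary data $U$. We choose one for which
the factor $\one_X$ creates no singularity.

\begin{lemma}\label{lem:borel}
Let $\cF$ be admissible and complete, and let $U\in\cF(Y;E)^m$. There is $u\in\cF(\Xh;E)$ with
$\gamma u=U$ and $\one_XPu\in\cF(\Xh;E')$.
\end{lemma}

\begin{proof}
We first find a formal solution, with partial sums $u_n=\sum_{j<n}\rho^jv_j$. The term
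$\rho^jv_j$ contributes $(-i)^jj!\,v_j|_Y$ to the $j$-th normal derivative at $Y$ and nothing
to the lower ones. So by (F2)--(F4) we can choose $v_0,\dots,v_{m-1}\in\cF(\Xh)$ in turn to get
$\gamma u_m=U$. Let $V$ be a Fr\'echet space as in Definition~\ref{def:F} that contains them.
Suppose that $Pu_n=\rho^{n-m}f$ with $f\in V$, as is the case for $n=m$. By Leibniz' rule,
\[
 P(\rho^nv)\in\rho^{n-m}\bigl(c_n\,\sigma(P)(d\rho)\,v+\rho V\bigr)\quad\text{for }v\in V,
 \qquad c_n\ne0 .
\]
Take $v_n=-c_n^{-1}ef$, where $e$ is a smooth bundle map that inverts $\sigma(P)(d\rho)$ on
$Y$. Then $Pu_{n+1}\in\rho^{n+1-m}V$, and the induction continues.

Next we sum the series. Multiplication $C^\infty(\Xh)\times V\to V$ is separately continuous by
the closed graph theorem, hence continuous. For $\psi\in C_c^\infty(\R)$ the $C^k$ norm of
$\psi(\rho/\varepsilon)\rho^n$ is $O(\varepsilon^{n-k})$ as $\varepsilon\to0$. So if
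$q_1,q_2,\dots$ are seminorms defining the topology of $V$, there are integers $n_r$ such that
\begin{equation}\label{eq:small}
 q_r\bigl(\psi(\rho/\varepsilon)\rho^nv\bigr)=O(\varepsilon)
 \qquad\text{for all }n\ge n_r,\ v\in V,\ \psi\in C_c^\infty(\R).
\end{equation}
Choose $\varepsilon_j>0$ with $q_r(\theta(\rho/\varepsilon_j)\rho^nv_j)\le2^{-j}$ whenever
$r\le j$ and $n_r\le n\le j$. Then $\sum_{j\ge n}\theta(\rho/\varepsilon_j)\rho^{j-n}v_j$
converges in $V$ for every $n$. Therefore $u=\sum_j\theta(\rho/\varepsilon_j)\rho^jv_j$
satisfies $u-u_n\in\rho^nV$ for all $n$. It follows that $\gamma u=U$ and
$Pu\in\bigcap_n\rho^nV$.

Finally, take $\psi\in C_c^\infty(0,\infty)$ with $\sum_{j\ge0}\psi(2^j\rho)=1$ on
$\{\rho>0\}$. By \eqref{eq:small} the series $\sum_j\psi(2^j\rho)Pu$ converges in $V$, and its
sum is $\one_XPu$.
\end{proof}

\begin{proposition}\label{prop:proj}
If $\cF$ is admissible and complete, then $C$ is an $\cF$-Calder\'on projector for $P$.
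\end{proposition}

\begin{proof}
Given $U\in\cF(Y;E)^m$, take $u$ from Lemma~\ref{lem:borel}. Then $Ku\in\cF(\Xh;E)$ by (F4), so
$CU=\gamma Ku\in\cB_{P,\cF}$ by Lemma~\ref{lem:K}. Conversely, let $U\in\cB_{P,\cF}$. By (F2),
$U=\gamma u$ for some $u\in\cF(\Xh;E)$ with $\one_XPu=0$. Then $U\in\cF(Y;E)^m$ and $Ku=u$, so
$CU=U$.
\end{proof}

\subsection{The pseudodifferential property}
Write $\rho_+^n=\one_X\rho^n$, and regard sections on $Y$ as sections on the collar that do not
depend on $\rho$. Covectors on the collar are written $(\omega,\xi')$ with $\omega$ dual to
$\rho$.

\begin{lemma}\label{lem:half}
Let $s\le-1$ and $n\in\mathbb N_0$, and let the kernel of $T\in\Psi^s_\phi(\Xh)$ have compact
support in $(I\times Y)^2$. Then $T_nU=\bigl(T(\rho_+^nU)\bigr)|_Y$ defines an operator
$T_n\in\Psi^{s-n}_\phi(Y)$, and
\[
 \sigma(T_n)(p,\xi')=\bigl[\sigma(T)(p;D_t,\xi')\,t_+^n\bigr]_{t=0},\qquad
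 N(T_n)(\mu)=\bigl(N(T)(\mu)\bigr)_n .
\]
\end{lemma}

\begin{proof}
For a symbol $a(\omega)$ of order $-1$ on $\R$, with inverse Fourier transform $\check a$, put
\[
 \ell(a)=\bigl[a(D_t)t_+^n\bigr]_{t=0}=\int_0^\infty\check a(-t)\,t^n\,dt .
\]
The Cauchy--Schwarz inequality, Plancherel's theorem and a change of variables give
\begin{equation}\label{eq:ell}
 |\ell(a)|\lesssim\|\partial_\omega^na\|_{L^2}+\|\partial_\omega^{n+1}a\|_{L^2},\qquad
 \ell(a)=\lambda^{-n}\ell\bigl(a(\lambda\,\cdot)\bigr)\quad(\lambda>0).
\end{equation}

The blow-ups that define $\Xh^2_\phi$ do not involve $\rho$ or $\rho'$, so over the collar this
space is $I^2\times Y^2_\phi$. Let $\kappa(\rho,\rho',\cdot)$ be the kernel of $T$ with respect
to a product density. The kernel of $T_n$ is
\begin{equation}\label{eq:kernel}
 \int_0^\infty\kappa(0,t,\cdot)\,t^n\,dt .
\end{equation}
Off the diagonal of $Y^2_\phi$ this is smooth and vanishes to infinite order at all faces but
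the front face, because $\kappa$ does. Near the diagonal, choose coordinates $(p,w)$ on
$Y^2_\phi$ in which the diagonal is $\{w=0\}$. Then
\[
 \kappa=(2\pi)^{-\dim X}\int e^{i(\rho-\rho')\omega+iw\cdot\xi'}
 a(\rho,p;\omega,\xi')\,d\omega\,d\xi'
\]
with $a$ classical of order $s$. As $a$ and its derivatives are square integrable in $\omega$,
we may set $\rho=0$ and integrate over $\rho'>0$. So \eqref{eq:kernel} is the inverse Fourier
transform in $\xi'$ of the smooth function $b(p,\xi')=\ell\bigl(a(0,p;\cdot,\xi')\bigr)$.

Let $r(p;\omega,\xi')$ satisfy the symbol estimates of order $s'\le-1$ for $|\xi'|\ge1$. With
$\lambda=|\xi'|\ge1$ we have, for all $j,\alpha,\beta$,
\[
 \bigl|\partial_\omega^j\bigl[(\partial_p^\beta\partial_{\xi'}^\alpha r)
 (p;\lambda\omega,\xi')\bigr]\bigr|
 \lesssim\lambda^{s'-|\alpha|}\langle\omega\rangle^{-1}.
\]
By \eqref{eq:ell}, $\ell(r)$ is a symbol of order $s'-n$ for $|\xi'|\ge1$, and it is homogeneous
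if $r$ is. Apply this to the homogeneous terms of $a$ and to the remainders in its expansion. It
follows that $b$ is classical of order $s-n$, with the stated leading term.

The normal family is obtained from the kernel by restricting to the front face and taking a
Fourier transform in variables other than $\rho,\rho'$. Both steps commute with
\eqref{eq:kernel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
On the collar, $P$ is a finite sum of terms $gRD_\rho^j$, where $g$ is a smooth bundle map and
$R\in\Diff^{m-j}_\phi(Y;E)$. Fix $k,l<m$. For each term write
\[
 D_\rho^j\Bigl(\theta(\rho)\frac{(i\rho)^l}{l!}\Bigr)=h(\rho)\rho^n,\qquad
 n=\max(l-j,0),\quad h\in C_c^\infty(I).
\]
Summing over the terms of $P$, we obtain from \eqref{eq:C}
\begin{equation}\label{eq:entries}
 C_{kl}=\delta_{kl}-\sum T_nR,\qquad
 T=\theta D_\rho^k\,Q\,gh\in\Psi^{k-m}_\phi(\Xh).
\end{equation}
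Since $k-m\le-1$, Lemma~\ref{lem:half} shows that $T_nR$ is a $\phi$-pseudodifferential operator
of order $(k-m-n)+(m-j)=k-\max(l,j)$. Hence $C_{kl}\in\Psi^{k-l}_\phi(Y;E)$.

By Proposition~\ref{prop:proj}, $C$ is a projection in $\cA(Y;E)^m$ with range $\cB_{P,\cA}$. For
any admissible $\cF$ it preserves the subspace $\cF(Y;E)^m$, by (F1) and (F4), so it projects this
subspace onto $\cB_{P,\cA}\cap\cF(Y;E)^m$. For complete $\cF$ the range is $\cB_{P,\cF}$, again by
Proposition~\ref{prop:proj}.
\end{proof}

\subsection{The symbol and the normal family}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
The matrix $\fp(\omega)=\sigma(P)(p;\omega,\xi')$ is invertible for all real $\omega$, and its
inverse is $\sigma(Q)(p;\omega,\xi')$. In \eqref{eq:entries} only the terms with $j\le l$
contribute in order $k-l$. For these $h(0)t^n=D_t^j(it)^l/l!$, while $D_t^jt^l=0$ for $j>l$. So
Lemma~\ref{lem:half} gives, for $U\in E_p^m$,
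\[
 \sigma(C)(p,\xi')U=\gamma(w-v),\qquad w=\sum_{l<m}\frac{(it)^l}{l!}U_l,\quad
 v=\fp(D_t)^{-1}\one_{t>0}\,\fp(D_t)w ,
\]
where $\gamma$ now denotes the data at $t=0$. The function $v$ is tempered and lies in
$H^m_{\mathrm{loc}}(\R)\subset C^{m-1}(\R)$. The operator $\fp(D_t)$ annihilates $w-v$ on $t>0$ and
$v$ on $t<0$. As $\det\fp$ has no real zeros, tempered solutions on a half-line decay
exponentially. Thus $U=\gamma(w-v)+\gamma v$ with $\gamma(w-v)\in\cB^+$ and $\gamma v\in\cB^-$.
Finally $\cB^+\cap\cB^-=0$, because $\fp(D_t)$ is injective on tempered functions on $\R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Applying $N$ to \eqref{eq:entries} and using Lemma~\ref{lem:half} gives
\[
 N(C)(\mu)=\Id-\gamma\,N(Q)(\mu)\,\one_{F_y}\,N(P)(\mu)\,L ,
\]
with $\gamma$ and $L$ formed on $\hat F_y$. This is \eqref{eq:C} for the elliptic operator
$N(P)(\mu)$ on $F_y$, a manifold with empty singular boundary. By Proposition~\ref{prop:Q},
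$N(Q)(\mu)\in\Psi^{-m}(\hat F_y)$ satisfies \eqref{eq:left} and \eqref{eq:right}, and nothing else
about $Q$ was used in Subsection~\ref{ssec:proj}. So Proposition~\ref{prop:proj} applies, with
$\cF=C^\infty$.
\end{proof}

\appendix

\section{Background on the \texorpdfstring{$\phi$}{phi}-Calculus}\label{app:phi}

The following facts are from \cite{MM}; they are also collected in \cite[App.~B]{FGS}. They concern
only $\phi$-manifolds $M$ without \textsc{bc}-boundary.

The space $M^2_\phi$ arises from $M^2$ by blowing up first $(\partial M)^2$ and then the submanifold
$\{x'/x=1,\ y=y'\}$ of the new face. This is done for each fibred hypersurface separately, and a
hypersurface with disconnected fibres counts as one. Near the interior of the last face, the
\textbf{front face}, coordinates are
\[
 x,\quad y,\quad \tilde x=\frac{x-x'}{x^2},\quad \tilde y=\frac{y-y'}{x},\quad z,\quad z' .
\]
An operator lies in $\Psi^s_\phi(M)$ if its kernel, taken with respect to the volume of a
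$\phi$-metric, is a classical conormal distribution of order $s$ at the lifted diagonal and vanishes
to infinite order at all faces but the front face. The kernel of
$N(T)(\tau;y,\eta)\in\Psi^s(F_y)$ is the Fourier transform in $(\tilde x,\tilde y)$ of the
restriction of the kernel of $T$ to the front face. One calls $T$ \textbf{fully elliptic} if it is
$\phi$-elliptic and all $N(T)(\mu)$ are invertible.

\begin{enumerate}
\item[($\Phi$1)] $\Psi^*_\phi(M)$ contains $\Diff^*_\phi(M)$ and is closed under composition and
adjoints. The maps $\sigma$ and $N$ respect both operations, and every homogeneous symbol is a
principal symbol. If $T$ is $\phi$-elliptic, then each $N(T)(\mu)$ is elliptic.
\item[($\Phi$2)] An operator in $\Psi^s_\phi(M)$ maps $x^aH^r_\phi$ continuously to
$x^aH^{r-s}_\phi$ and preserves $\cA^a$, for all $a,r\in\R$.
\item[($\Phi$3)] A fully elliptic $T\in\Psi^m_\phi(M)$ is Fredholm from $H^m_\phi$ to $L^2_\phi$, and
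its kernel lies in $\Cs(M)$. If it is invertible, then $T^{-1}\in\Psi^{-m}_\phi(M)$.
\end{enumerate}

\section{Admissibility Alone Does Not Suffice}\label{app:example}

Let $\mathbb D=\{\zeta\in\mathbb C:|\zeta|\le1\}$ and $X=[-\infty,\infty]_r\times\mathbb D$, with
$x=1/|r|$ near the ends and with a point as the base at each end. Let $P$ be the Euclidean Laplacian
and $\rho=-\log|\zeta|$ near $Y$. Solutions of elliptic equations with constant coefficients are
analytic. Hence Assumption~\ref{ass} holds, $Z=Z'=0$, and solutions of $Pu=0$ are determined by their
boundary data.

\begin{proposition}
There is an admissible $\cG$ with $\cB_{P,\cG}\ne\cB_{P,\cA}\cap\cG(Y)^2$. Hence no operator is a
Calder\'on projector for $P$ with respect to both $\cA$ and $\cG$.
\end{proposition}

The idea is to allow frequencies up to a multiple of $\log(1/x)$. This admits oscillation along $Y$
but excludes the matching exponential decay in $\rho$.

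\begin{proof}
\emph{Step 1: band limited families.} Call a family $v_\lambda$ of smooth functions on a manifold
without boundary \textbf{band limited} if, for each cut-off $\varphi$ in a chart, there is $R\ge1$ such
that for large $\lambda$
\begin{equation}\label{eq:band}
 |\widehat{\varphi v_\lambda}(\xi)|\le\lambda^R\ \text{ for all }\xi,\qquad
 |\widehat{\varphi v_\lambda}(\xi)|\le C_j|\xi|^{-j}\ \text{ for }|\xi|\ge R\lambda\text{ and all }j .
\end{equation}
Families bounded in $C^\infty$ are band limited. The class is preserved by pull-back under smooth maps
and by smooth families of pseudodifferential operators on the compact fibres of a fibration. Indeed, in
charts these operations act on Fourier transforms by kernels
\[
 \kappa(\xi,\eta)=\int e^{i(f(q)\cdot\eta-q\cdot\xi)}a(q,\eta)\,dq,\qquad
 |\partial_q^\alpha a|\le C_\alpha\langle\eta\rangle^d,
\]
with $f$ smooth and $a$ compactly supported in $q$. We have $\kappa=O(\langle\eta\rangle^d)$, and
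integration by parts gives $\kappa=O(|\xi|^{-\infty})$ for $|\eta|\le\varepsilon|\xi|$, with some
$\varepsilon>0$. Splitting the $\eta$-integral at $|\eta|=\varepsilon|\xi|$ gives \eqref{eq:band} for
the image, with a larger $R$.

\emph{Step 2: the space $\cG$.} For a $\phi$-manifold $M$ with collar coordinates $(x,q)$, let $\cG(M)$
consist of those $u\in\cA^{-1/2}(M)$ for which
\[
 u_\lambda(s,q)=u(e^{-\lambda}s,q)
\]
is band limited on $(0,\infty)\times\partial M$. This is a local condition, and
$\cA^0(M)\subset\cG(M)$. By the mean value theorem, a change of collar
$(x,q)\mapsto(xf(x,q),g(x,q))$ acts on $\cA^{-1/2}/\cA^0$ in the same way as
$(x,q)\mapsto(xf(0,q),g(0,q))$. The latter map commutes with dilations in $x$, so by Step~1 the space
$\cG(M)$ does not depend on the collar.

Let $T\in\Psi^*_\phi(M)$ and $u\in\cG(M)$. Near $\partial M$, and modulo $\Cs$, the function $Tu$ is a sum
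of terms
\[
 \int\kappa(x,y,\tilde x,\tilde y,z,z')\,u(x-x^2\tilde x,\,y-x\tilde y,\,z')\,
 d\tilde x\,d\tilde y\,dz' ,
\]
where $\kappa$ is smooth in $(x,y)$, decreases rapidly in $(\tilde x,\tilde y)$, and is supported where
$x|(\tilde x,\tilde y)|$ is small. Replace the last factor by $u(x,y,z')$, and then $\kappa$ by its value
at $x=0$. By the mean value theorem the errors lie in $x\cA^{-1/2}\subset\cA^0$. What remains is
$N(T)(0;y,0)$ applied fibrewise to $u$, so $Tu\in\cG(M)$ by Step~1.

If $\dbc M\ne\emptyset$, put $\cG(M)=\cG(\hat M)|_M$. This does not depend on $\hat M$, since the identity
of $M$ extends to a diffeomorphism between neighbourhoods of $M$ in any two extensions. Restriction to
$\dbc M$ and constant extension along a collar of $\dbc M$ are pull-backs, so (F2) holds. Thus $\cG$ is
admissible.

\emph{Step 3: a solution with boundary data in $\cG$.} Take $\beta\in C_c^\infty(-\frac12,\frac12)$ with
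$\beta(0)=1$, and let
\[
 w(r,\zeta)=\sum_{k\ge1}\beta(\log r-k)\,\zeta^k\quad(r>0),\qquad w=0\quad(r\le0).
\]
Derivatives with respect to $r\partial_r$ and $\zeta$ grow at most like powers of $\log r$. So
$w\in\cA^{-1/2}(X)$, and $Pw=D_r^2w\in\cA^0(X)$. Extend $Pw$ to $f\in\cA^0(\Xh)$. By \eqref{eq:right},
$u=w-(Qf)|_X$ solves $Pu=0$, and $u-w\in\cA^0(X)$. With $\zeta=e^{i\vartheta}$ on $Y$ we have, at the end
$r=+\infty$,
\[
 (\gamma w)_\lambda(s,\vartheta)=\sum_k\beta(\lambda-\log s-k)\,e^{ik\vartheta}\,(1,ik).
\]
For $s$ in a compact set only terms with $k=\lambda+O(1)$ occur, so this family is band limited. Hence
$\gamma u\in\cB_{P,\cA}\cap\cG(Y)^2$.

\emph{Step 4: the solution is not in $\cG$.} Suppose that $\gamma u\in\cB_{P,\cG}$. Then $u\in\cG(X)$, since
boundary data determine solutions, and so $w$ extends to an element of $\cG(\Xh)$. Restrict its family to
the curve $s=1$, $\vartheta=0$ and to $\lambda=k\in\mathbb N$. We obtain a band limited sequence $f_k$ on $I$
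with $f_k(\rho)=e^{-k\rho}$ for $\rho\ge0$. Then $g_k=\theta\,(f_k'+kf_k)$ is supported in $\rho\le0$, so
$\hat g_k$ is bounded and holomorphic in the upper half-plane. Since $\theta'f_k$ is polynomially bounded
in $k$,
\[
 \hat g_k(ik)=\int_{\rho<0}\theta\,(e^{k\rho}f_k)'\,d\rho
 =1-\int_{\rho<0}\theta'e^{k\rho}f_k\,d\rho\longrightarrow1 .
\]
On the other hand $\hat g_k$ satisfies the bounds \eqref{eq:band} for some $R$, and $\log|\hat g_k|$ is
subharmonic. With $\delta=\frac1\pi\int_{|\xi|\ge R}(1+\xi^2)^{-1}d\xi>0$ we get, for every $j$,
\[
 \log|\hat g_k(ik)|\le\frac1\pi\int_\R\frac{\log|\hat g_k(k\xi)|}{1+\xi^2}\,d\xi
 \le(R-\delta j)\log k+C_j' .
\]
For $j>R/\delta$ the right side tends to $-\infty$, a contradiction.
\end{proof}

\end{document}
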